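\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\N}[1]{\textup{(N}$_{#1}$\textup{)}}

\begin{document}

\begin{center}
{\Large\bf The Optimal Moment Inequality under Strong Negative Correlation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Many concentration results come down to bounding a sum $S_n=X_1+\dots+X_n$ of dependent increments. The Hoeffding--Azuma inequality does this for bounded martingale differences. Kannan \cite{K} showed that much less is needed. For an even integer $m$, he assumes only \emph{strong negative correlation} (SNC),
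$$EX_iS_{i-1}^{\,l}\le0\qquad\text{for odd }l<m,$$
together with two bounds on each even conditional moment. The $l$th conditional moment of $X_i$ is always at most $M_{il}$, and it is at most $L_{il}$ outside an atypical event of probability $\delta_{il}$. With $\hat M_{il}=M_{il}\delta_{il}^{2/(m-l+2)}$, his Main Theorem is
\begin{equation}\label{kannan}
ES_n^m\le (cm)^m\Bigg(\sum_{k=1}^{m/2}\frac1{k^2}\Big(\frac1m\sum_iL_{i,2k}\Big)^{1/k}\Bigg)^{m/2}
+(cm)^m\sum_{k=1}^{m/2}\frac1{nk^2}\sum_i\big(n\hat M_{i,2k}\big)^{m/2k}.
\end{equation}
Here we find the best bound of this kind, up to an absolute constant in $\|S_n\|_m=(E|S_n|^m)^{1/m}$.

Theorem \ref{one} is the simpler of our two inequalities. It holds for every real $m\ge2$ and needs just one of the correlation conditions. It bounds $\|S_n\|_m$ by the $L^{m/l}$ norms of the $l$th conditional moments, and it is attained for every choice of these norms. One consequence is
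\begin{equation}\label{explicit}
\|S_n\|_m\le 8e\,\max_l\ \frac ml\Big(\frac1m\sum_i\big(L_{il}+M_{il}\,\delta_{il}^{\,l/m}\big)\Big)^{1/l}.
\end{equation}
This implies (\ref{kannan}) and improves both of its terms by unbounded factors. For instance, if the worst-case moments are polynomial in $n$, a Gaussian-size $m$th moment now needs $\ln(1/\delta)$ of order $m\ln n$, where (\ref{kannan}) needs $m^2\ln n$.

Our Main Theorem (Theorem \ref{main}) refines (\ref{explicit}) to a bound $\Lambda(w)$ that is optimal for \emph{all} values of $L_{il},M_{il},\delta_{il}$, in the following sense. If the $\delta_{il}$ are equal, or if the parameters do not depend on $i$, a martingale attains it. In general it is attained once the steps are suitably ordered and steps of arbitrarily small total square are inserted. So it is the smallest valid bound that ignores the order of the steps and is not disturbed by negligible ones. We prove that neither qualification can be dropped. The exact supremum for a prescribed order with no insertions, under SNC alone, is not determined here.

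The extremal sequences also show how far SNC is from the martingale condition. Burkholder's square function inequality fails under SNC for every $m>2$, and the loss is exactly of order $n^{1/4-1/(2m)}$ (Theorem \ref{square}). On the other hand, suppose that $X_i$ is negatively correlated with all odd increasing functions of $S_{i-1}$, as it is in every application in \cite{K}. Then we find the order of the supremum for all parameters, with no reordering or insertion (Theorem \ref{monotone}).

Several ingredients are borrowed. The functional $\Lambda$ is a version of the one with which Lata\l a \cite{L} determined the moments of independent sums, and our lower bounds use his theorem. The step-by-step expansion is Kannan's. Applying H\"older's inequality to conditional moments inside such an expansion is familiar from \cite{R,MP}. For martingales, bounds like ours can be derived from \cite{L} and Hitczenko's decoupling theorem \cite{H}, but Theorem \ref{square} shows that this route is closed under SNC. Section \ref{comparisons} has further comparisons.

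\section{Theorem 1}

Let $m\ge2$ be real. Let $I$ consist of $m$ and the even integers in $[2,m)$, and note that $\sum_{l\in I}2^{-l}<1$. The letters $c,C$ denote positive absolute constants, and $C_m$ may depend on $m$. Put $S_0=0$ and consider the conditions
$$\text{\N{q}}\qquad\qquad EX_i|S_{i-1}|^{q-2}S_{i-1}\le0\qquad(i=1,\dots,n).$$
SNC means that \N{q} holds for all $q\in I$. For even $m$ this is Kannan's condition.

A \emph{row} is a vector $(b_l)_{l\in I}$ of non-negative reals, and an \emph{array} is a list of $n$ rows.

\begin{definition}
For an array $v=(v_{il})$, let
$$\Lambda(v)=\inf\Big\{t>0:\ \sum_{i=1}^n\ln\Big(1+\sum_{l\in I}\Big(\frac m{lt}\Big)^lv_{il}\Big)\le m\Big\}.$$
\end{definition}

The functional $\Lambda$ is monotone, and replacing each $v_{il}$ by $a^lv_{il}$ multiplies it by $a$. Since $\ln(1+x)\le x$ and $\sum_l2^{-l}<1$,
\begin{equation}\label{lambda}
\Lambda(v)\le2\max_{l\in I}\frac ml\Big(\frac1m\sum_iv_{il}\Big)^{1/l}.
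\end{equation}

Bounds on some moments may force better bounds on others. The next definition takes this into account.

\begin{definition}
For a row $b$, put $b_0=1$. If some $b_l$ is $0$, let $\tilde b_l=0$ for all $l\in I$. Otherwise let $\ln\tilde b$ be the greatest convex minorant of $\ln b$ on $\{0\}\cup I$. For an array, do this row by row.
\end{definition}

\begin{theorem}\label{one}
Let $v$ be an array. Suppose that $X_1,\dots,X_n$ satisfy \N{m} and
\begin{equation}\label{norms}
\big\|E\big(|X_i|^l\mid S_{i-1}\big)\big\|_{m/l}\le v_{il}\qquad(1\le i\le n,\ l\in I).
\end{equation}
Then $\|S_n\|_m\le4e\,\Lambda(\tilde v)\le 4e\,\Lambda(v)$. Conversely, there are independent symmetric $X_i$ that satisfy (\ref{norms}) and have $\|S_n\|_m\ge\Lambda(\tilde v)/70$.
\end{theorem}

\begin{remark}
Only the $m$th moment of the sum is followed in the proof. In \cite{K} all lower even moments are followed as well, which is why the other correlation conditions are needed there.
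\end{remark}

The proof uses three lemmas.

\begin{lemma}\label{taylor}
For all real $s,x$,
$$|s+x|^m\le|s|^m+m|s|^{m-2}sx+\sum_{l\in I}(4m/l)^l|s|^{m-l}|x|^l.$$
\end{lemma}

\begin{proof}
The case $s=0$ is clear, so by homogeneity take $s=1$. Put $y=|x|$. Then
$$R(x):=|1+x|^m-1-mx=m(m-1)x^2\int_0^1(1-r)|1+rx|^{m-2}\,dr\le R(y).$$
If $y\le2/m$, then $R(y)\le e^{my}-1-my\le\frac12e^2(my)^2$, which is at most the term $l=2$. If $y\ge1$, then $R(y)\le(2y)^m$, which is at most the term $l=m$. Otherwise let $l\in I$ be the largest even integer not exceeding $my$, and put $z=my/l\in[1,2]$. Since $e^z\le4z$ on $[1,2]$, we get $R(y)\le e^{zl}\le(4my/l)^l$.
\end{proof}

\begin{lemma}\label{envelope}
Let $b$ be a row. If $E|\xi|^k\le b_k$ for all $k\in I$, then $E|\xi|^k\le\tilde b_k$ for all $k\in I$. For each $l\in I$, there is a bounded symmetric such $\xi$ with $E|\xi|^l=\tilde b_l$.
\end{lemma}

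\begin{proof}
We may assume that all $b_k>0$. The first statement is the log-convexity of moments. For the second, let $k\mapsto\ln\pi+k\ln x$ be a supporting line of $\ln\tilde b$ at $l$. Taking $k=0$ shows that $\pi\le1$. Let $\xi=\pm x$ with probability $\pi/2$ each, and $\xi=0$ otherwise.
\end{proof}

\begin{lemma}\label{lower}
Let $w$ be an array, and let $\zeta_{il}$ be bounded symmetric variables with $E|\zeta_{il}|^l=w_{il}$. One can choose $l_1,\dots,l_n\in I$ so that independent copies $\zeta_i$ of the $\zeta_{il_i}$ satisfy $\|\sum_i\zeta_i\|_m\ge\Lambda(w)/70$. Equal rows can be given the same $l_i$.
\end{lemma}

\begin{proof}
Lata\l a \cite{L} proved that for independent symmetric $\zeta_i$ and $m\ge2$,
\begin{equation}\label{latala}
\Big\|\sum_i\zeta_i\Big\|_m\ge\frac{e-1}{2e^2}\,\inf\Big\{\lambda>0:\prod_iE|1+\zeta_i/\lambda|^m\le e^m\Big\}.
\end{equation}
For a random sign $\eta$, real $x$ and $l\in I$, we claim that
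$$E|1+\eta x|^m\ge1+\big(m|x|/2l\big)^l.$$
If $l=m$, the left side is at least $(1+x^2)^{m/2}\ge1+|x|^m$. If $l<m$, let $k\ge m/2$ be the largest even integer not exceeding $m$. The left side is then at least $E(1+\eta x)^k\ge1+\binom klx^l$, and $\binom kl\ge(k/l)^l$.

Now assume $\Lambda(w)>0$, put $t=\Lambda(w)/2$, and let $l_i$ maximize $(2m/lt)^lw_{il}$. Then
$$1+\sum_l\Big(\frac m{lt}\Big)^lw_{il}\le1+\Big(\frac{2m}{l_it}\Big)^{l_i}w_{il_i}\le E|1+4\zeta_i/t|^m.$$
The product of the left sides exceeds $e^m$. The product in (\ref{latala}) is non-increasing in $\lambda$, so the infimum there is at least $t/4$. Finally, $(e-1)/(16e^2)>1/70$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
For fixed $i$, the left side of (\ref{norms}), extended by the value $1$ at $l=0$, is log-convex in $l$. This follows from H\"older's inequality, applied first conditionally and then to the norms. Hence (\ref{norms}) holds with $\tilde v$ in place of $v$. By Lemma \ref{taylor}, \N{m} and H\"older's inequality,
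$$\|S_i\|_m^m\le\|S_{i-1}\|_m^m+\sum_l(4m/l)^l\,\|S_{i-1}\|_m^{m-l}\,\tilde v_{il}.$$
Fix $t>\Lambda(\tilde v)$ and put $r_i=\max(\|S_i\|_m,4t)$. The last inequality gives
$$r_i^m\le r_{i-1}^m\Big(1+\sum_l\Big(\frac m{lt}\Big)^l\tilde v_{il}\Big).$$
Multiplying over $i$, we get $r_n^m\le(4t)^me^m$, which proves the upper bound. For the converse, apply Lemma \ref{lower} to $\tilde v$ with the variables given by Lemma \ref{envelope}.
\end{proof}

\section{Main Probability Inequality}

We now separate typical from worst-case moments. The \emph{data} are numbers $0\le L_{il}\le M_{il}<\infty$ and $\delta_{il}\in[0,1]$, for $1\le i\le n$ and $l\in I$. Those with a given $i$ form the $i$th row of the data. A sequence $X_1,\dots,X_n$ \emph{fits} the data if there are $\sigma$-fields $\cG_i\supseteq\sigma(S_{i-1})$ and events $\cE_{il}\in\cG_i$ such that
\begin{equation}\label{fit}
E\big(|X_i|^l\mid\cG_i\big)\le L_{il}\one_{\cE_{il}}+M_{il}\one_{\cE_{il}^c},\qquad\Pr(\cE_{il}^c)\le\delta_{il}.
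\end{equation}
The $\cG_i$ need not increase.\footnote{In \cite{K} it is implicit that $\cE_{il}$ is decided before $X_i$: the proof uses the bound $M_{il}$ conditionally on $\cE_{il}^c$. Our bound (\ref{explicit}) even allows $\cG_i$ to depend on $l$. We do not need the convention of \cite{K} that the first step is always typical.}

On an event of probability $u$, one can use the worst-case bounds whose $\delta_{il}$ is at least $u$. The price in the $m$th norm is a factor $u^{1/m}$. Accordingly, for $0<u\le1$, put
$$b_{il}(u)=\begin{cases}M_{il}&\text{if }u\le\delta_{il},\\ L_{il}&\text{if }u>\delta_{il},\end{cases}
\qquad\qquad w_{il}=\max_{0<u\le1}u^{l/m}\,\tilde b_{il}(u).$$
The maximum is attained at $u=1$ or at one of the positive $\delta_{ik}$. Clearly $w_{il}\le\max(L_{il},M_{il}\delta_{il}^{l/m})$.

An \emph{$\epsilon$-padding} of the data inserts finitely many rows of the form $L_l=M_l=a^l$, $\delta_l=0$, where the squares of the numbers $a$ add up to at most $\epsilon^2$.

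\begin{theorem}[Main Theorem]\label{main}
Let $m\ge2$ be real and let the data be arbitrary.
\begin{enumerate}
\item[(i)] Every sequence that fits the data and satisfies \N{m} has $\|S_n\|_m\le8e\,\Lambda(w)$. It also obeys (\ref{explicit}), with the maximum taken over $l\in I$.
\item[(ii)] For every $\epsilon>0$, some $\epsilon$-padding of the data is fitted by a sequence that satisfies \N{m} and whose sum has $m$th norm at least $\Lambda(w)/70$. After a suitable permutation of the original rows, the same holds with SNC in place of \N{m}.
\item[(iii)] If all the $\delta_{il}$ are equal, or if all rows of the data are equal, then the data themselves are fitted by a martingale difference sequence with $\|S_n\|_m\ge\Lambda(w)/140$.
\end{enumerate}
\end{theorem}

\begin{remark}[Optimality]
Call a function of the data \emph{stable} if its supremum over $\epsilon$-paddings tends to its original value as $\epsilon\to0$. An $\epsilon$-padding adds at most $\sum_l(m\epsilon/lt)^l$ to the sum that defines $\Lambda$. So $\Lambda(w)$ is stable, and it is plainly symmetric in the rows. By (ii), every stable symmetric bound that is valid under SNC is at least $\Lambda(w)/70$, \emph{for all data}. Under \N{m}, stability alone gives the same conclusion.
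\end{remark}

\begin{remark}
When the rows are equal, $\Lambda(w)$ is within a factor $2$ of
$$\max_{l\in I}\ \frac ml\Big(\frac{w_{1l}}{e^{m/n}-1}\Big)^{1/l}.$$
By (i) and (iii), this is the order of the largest possible $\|S_n\|_m$, for all $n$ and $m$. Taking $L_{il}=0$ and equal $\delta_{il}$ shows that the exponent $l/m$ in (\ref{explicit}) cannot be raised.
\end{remark}

\begin{remark}[Comparison with (\ref{kannan})]\label{versus}
Let $m$ be even and put $\alpha_l=\frac ml(\frac1m\sum_iL_{il})^{1/l}$. By Jensen's inequality, the $m$th root of the right side of (\ref{kannan}) is at least a constant times
$$\Big(\sum_l\alpha_l^2\Big)^{1/2}+\max_l\ m\Big(\sum_iM_{il}\delta_{il}^{2/(m-l+2)}\Big)^{1/l}.$$
In (\ref{explicit}), the first term becomes $\max_l\alpha_l$, which saves up to $\sqrt{m/2}$. The second term is divided by $lm^{1/l}$, which is $2\sqrt m$ for $l=2$ and never less than $e\ln m$. In addition, the exponent of $\delta_{il}$ rises from $2/(m-l+2)$ to $l/m$. At $l=m/2$ this is a rise from $4/(m+4)$ to $1/2$.
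\end{remark}

\begin{corollary}\label{tails}
Let $m$ be even. Suppose that $X_1,\dots,X_n$ fit the data and satisfy SNC, and that
$$\sum_i\big(L_{il}+M_{il}\delta_{il}^{l/m}\big)\le l!\,\sigma^l\,m^{1-l/2}\qquad(l\in I).$$
Then $\|S_n\|_m\le8e\sigma\sqrt m$, and $\Pr(|S_n|\ge t)\le e^2e^{-ct^2/\sigma^2}$ for $0\le t\le\sigma\sqrt m$.
\end{corollary}

\begin{proof}
The hypotheses persist when $m$ is replaced by an even $q\le m$. So (\ref{explicit}) gives $\|S_n\|_q\le8e\sigma\sqrt q$. Let $q$ be the largest even integer not exceeding $t^2/(8e^2\sigma)^2$. Markov's inequality gives $\Pr(|S_n|\ge t)\le e^{-q}$, and this is trivial if $q=0$.
\end{proof}

\begin{remark}
With $\delta_{il}=0$ and $\sigma^2=n$, this is Theorem 1 of \cite{K}, up to constants. That theorem does not follow from (\ref{kannan}), which loses $\sqrt m$ there.

Next let $\delta_{il}=\delta$ and $\sum_iM_{il}=(R\sigma)^l$, with $R\ge m$ large. The worst-case terms in the Corollary are harmless as soon as $\delta\le R^{-2m}$. For (\ref{kannan}) to give $\|S_n\|_m=O(\sigma\sqrt m)$, the terms with $l$ near $m/2$ require $\ln(1/\delta)\ge cm^2\ln R$.
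\end{remark}

\section{Proof of the Main Theorem}\label{proof}

\subsection{The upper bound}

By (\ref{fit}) and conditional Jensen, (\ref{norms}) holds with $v_{il}=L_{il}+M_{il}\delta_{il}^{l/m}$. Theorem \ref{one} and (\ref{lambda}) now give (\ref{explicit}).

For the finer bound, let $\theta_i$ be the smallest $\delta_{ik}$ among those $k$ for which $\cE_{ik}$ fails, and let $\theta_i=1$ if none fails. Then $\theta_i$ is $\cG_i$-measurable and almost surely positive. By (\ref{fit}), $E(|X_i|^k\mid\cG_i)\le b_{ik}(\theta_i)$ for every $k$. Lemma \ref{envelope}, applied to the conditional law of $X_i$, gives
\begin{equation}\label{theta}
E\big(|X_i|^l\mid\cG_i\big)\le\tilde b_{il}(\theta_i)\le w_{il}\,\theta_i^{-l/m}.
\end{equation}
Moreover,
$$E\theta_i^{-1}\le1+\sum_{k:\,\delta_{ik}>0}\frac{\Pr(\cE_{ik}^c)}{\delta_{ik}}\le1+|I|\le2^m.$$
So (\ref{norms}) holds with $v_{il}=2^lw_{il}$, and Theorem \ref{one} completes the proof of (i).

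\subsection{The lower bounds}

For each $i$ and $l$, take a point $u$ that attains $w_{il}$, and take the variable $\xi$ that Lemma \ref{envelope} gives for $l$ and the row $b_i(u)$. Then $E|u^{1/m}\xi|^l=w_{il}$. Lemma \ref{lower} therefore yields numbers $u_i\in(0,1]$ and independent bounded symmetric variables $\zeta_i=u_i^{1/m}\xi_i$ such that
\begin{equation}\label{zeta}
E|\xi_i|^k\le b_{ik}(u_i)\quad(k\in I),\qquad\|T_n\|_m\ge\Lambda(w)/70,\qquad\text{where }T_i=\zeta_1+\dots+\zeta_i.
\end{equation}
Let $U$ be uniform on $(0,1)$ and independent of the $\zeta_i$. Put $g_u=u^{-1/m}\one_{\{U\le u\}}$, so that $Eg_u^m=1$.

The step $g_{u_i}\zeta_i=\xi_i\one_{\{U\le u_i\}}$ fits row $i$. To see this, let $\cG_i$ be generated by $U$ and the earlier $\zeta$'s, and take $\cE_{ik}=\{U>\delta_{ik}\}$. If $\cE_{ik}$ holds and $U\le u_i$, then $u_i>\delta_{ik}$, so $b_{ik}(u_i)=L_{ik}$. The step also has conditional mean zero.

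\medskip\noindent{\bf Proof of (iii).}
If the rows are equal, we can take all $u_i$ equal to one value $u$. The steps then sum to $g_uT_n$, whose norm is $\|T_n\|_m$. If all $\delta_{il}$ equal $\delta$, we can take $u_i\in\{\delta,1\}$. For one of these two values $u$, the sum of the $\zeta_i$ with $u_i=u$ has norm at least $\|T_n\|_m/2$. Use these steps and set the others to zero.

\medskip
In general the steps act on events of different sizes, and their effects do not accumulate. We make them accumulate by moving the current sum from one event to the next. The following lemma does this with arbitrarily small steps.

\begin{lemma}\label{transfer}
Let $0<u'<u\le1$ and let $K\ge1$ be an integer. There are functions $h_0=g_u,h_1,\dots,h_K=g_{u'}$ of $U$ with
$$|h_k-h_{k-1}|\le\frac{(u')^{-1/m}}K\,\one_{\{U\le u\}}$$
and with the following property. If $T$ is bounded and independent of $U$, then a step of the partial sum from $h_{k-1}T$ to $h_kT$ satisfies \N{q} for all $q\in[2,m]$. The reverse step satisfies \N{m}.
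\end{lemma}

\begin{proof}
Let $h$ equal $y$ on $\{U\le u'\}$, $z$ on $\{u'<U\le u\}$, and $0$ elsewhere, where
$$Eh^m=u'y^m+(u-u')z^m=1.$$
As $z$ falls from $u^{-1/m}$ to $0$, $y$ rises from $u^{-1/m}$ to $(u')^{-1/m}$, and $h$ moves from $g_u$ to $g_{u'}$. The difference $y-z$ rises from $0$ to $(u')^{-1/m}$. Choose the $h_k$ so that it rises in $K$ equal increments. This gives the bound on $|h_k-h_{k-1}|$.

Along the path, since $z\le y$ and $q\le m$,
$$\frac d{dz}Eh^q=q(u-u')z^{m-1}\big(z^{q-m}-y^{q-m}\big)\ge0.$$
So $E|h_kT|^q=Eh_k^q\,E|T|^q$ is non-increasing in $k$, and it is constant for $q=m$. Both claims now follow from the convexity inequality $q|s|^{q-2}sx\le|s+x|^q-|s|^q$.
\end{proof}

\noindent{\bf Proof of (ii).}
We arrange that the partial sum after original row $i$ is $g_{u_i}T_i$. If $u_{i+1}\ne u_i$, insert the $K$ steps of Lemma \ref{transfer}, forwards or in reverse, to pass from $g_{u_i}T_i$ to $g_{u_{i+1}}T_i$. Then take the step $g_{u_{i+1}}\zeta_{i+1}$. Every step satisfies \N{m}. The final sum is $g_{u_n}T_n$, which has the required norm by (\ref{zeta}).

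The inserted steps are bounded by $B/K$, where $B$ does not depend on $K$, and there are fewer than $nK$ of them. So they fit an $\epsilon$-padding once $K\ge nB^2/\epsilon^2$.

Finally, permute the rows beforehand so that $u_1\ge\dots\ge u_n$. This does not change $T_n$. No reverse steps are then needed, so SNC holds. \qed

\section{Square functions}

Let $Q=(\sum_iX_i^2)^{1/2}$. For martingales, Burkholder's inequality \cite{B} says that $\|S_n\|_m\le C_m\|Q\|_m$. Under SNC the constant must grow with $n$, and we can give the exact rate.

\begin{theorem}\label{square}
Let $m\ge2$. If the $X_i$ are in $L^m$ and satisfy \N{m}, then
$$\|S_n\|_m\le m\,n^{\frac14-\frac1{2m}}\,\|Q\|_m.$$
For every $n$, some non-zero sequence satisfying SNC has $\|S_n\|_m\ge c\,m^{-1/2}\,n^{\frac14-\frac1{2m}}\,\|Q\|_m$.
\end{theorem}

\begin{proof}
Normalize so that $\|Q\|_m=1$. Put $A=\max_i\|S_i\|_m$ and $S^*=\max_i|S_i|$. Taylor's formula, \N{m} and H\"older's inequality give
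\begin{equation}\label{first}
A^m\le\tfrac12m^2\,E(S^*)^{m-2}Q^2\le\tfrac12m^2\,\|S^*\|_m^{m-2}.
\end{equation}
For a martingale one would now finish with Doob's inequality, as in \cite{BW}. We use a pointwise bound instead. Summing the increments of $|S_i|^{m/2+1}$ and applying Cauchy--Schwarz,
$$(S^*)^{m/2+1}\le m\sum_i\max\big(|S_{i-1}|,|S_i|\big)^{m/2}|X_i|\le mQ\Big(2\sum_i|S_i|^m\Big)^{1/2}.$$
Raise this to the power $2m/(m+2)$ and apply H\"older's inequality with exponents $(m+2)/2$ and $(m+2)/m$. The result is $\|S^*\|_m^{m+2}\le2m^2nA^m$. Substituting into (\ref{first}) gives $A^{4m}\le m^{4m}n^{m-2}$, which is the upper bound.

For the example, let $J=\lfloor\sqrt n\rfloor$. Run the construction of Section \ref{proof} with random signs $\zeta_1,\dots,\zeta_J$, with $u_j=2^{-mj}$, and with $K=J$. It has $J^2$ steps, to which we append zeros. It satisfies SNC, and $\|S_n\|_m=\|T_J\|_m\ge\sqrt J$. With $T^*=\max_j|T_j|$, Lemma \ref{transfer} gives
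$$Q^2\le\Big(1+\frac{4(T^*)^2}J\Big)\sum_{j=1}^J4^j\one_{\{U\le u_j\}}.$$
The two factors are independent. The first has $L^{m/2}$ norm at most $Cm$, by the inequalities of Doob and Khintchine. The second is at most $\frac43\max_j4^j\one_{\{U\le u_j\}}$, so its $L^{m/2}$ norm is at most $\frac43J^{2/m}$. Hence $\|Q\|_m\le C\sqrt m\,J^{1/m}$, and the claim follows.
\end{proof}

\begin{remark}
In the example, $|X_i|$ is determined by $U$ and the earlier signs. For that filtration the conditional variances sum to $Q^2$, and $\sum_i|X_i|^m\le Q^m$. So the Burkholder--Rosenthal inequality \cite{B} for martingale differences,
\begin{equation}\label{BR}
\|S_n\|_m\le C_m\Big(\Big\|\sum_iE(X_i^2\mid\cF_{i-1})\Big\|_{m/2}^{1/2}+\Big(\sum_iE|X_i|^m\Big)^{1/m}\Big),
\end{equation}
also fails under SNC for every $m>2$.
\end{remark}

\section{Padding and order}

One might hope that $\Lambda(w)$, or some other symmetric formula, gives the order of the supremum of $\|S_n\|_m$ for all data as they stand. We show that this is false. Write $\rho(a,\delta)$ for the row with $L_l=0$, $M_l=a^l$ and $\delta_l=\delta$.

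\begin{proposition}\label{needed}
Let $m\ge4$ be even and let $J\ge2$ be an integer.
\begin{enumerate}
\item[(a)] The rows $\rho(2^j,2^{-mj})$, $1\le j\le J$, have $\Lambda(w)\ge c\sqrt J$. Every sequence that fits them, in any order, has $\|S_J\|_m\le C_mJ^{1/m}$.
\item[(b)] There are data fitted by an SNC sequence with $\|S_n\|_m\ge\sqrt J$, such that every SNC sequence fitting the same rows in reverse order has $\|S_n\|_m\le C_mJ^{1/m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Here $w_{jl}=1$, so Theorem \ref{one} applied to random signs gives $\Lambda(w)\ge\sqrt J/4e$.

Take a fitting sequence. Let $X_j$ be the step that uses the row $\rho(2^j,2^{-mj})$, and put $B_j=\cE_{j2}^c$. Then $X_j=0$ off $B_j$. Regenerate the sequence as a Markov chain: at each step, draw $\one_{B_j}$ given the current sum, and then draw $X_j$ given both, using the original conditional laws. This preserves the law of each partial sum and the probability of each $B_j$. Now the conditional $l$th moment of $X_j$, given everything drawn before it, is at most $2^{jl}\one_{B_j}$. Subtract the conditional means and apply (\ref{BR}) to get
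$$\|S_J\|_m\le C_m\Big(\Big\|\sum_j2^j\one_{B_j}\Big\|_m+J^{1/m}\Big).$$
The sum inside the norm is at most $2\max_j2^j\one_{B_j}$, whose norm is at most $2J^{1/m}$.

(b) Let block $j$ consist of $\rho(2^j,2^{-mj})$, followed, if $j<J$, by $J^2$ copies of $\rho(2^{j+1}/J,2^{-mj})$. Take the blocks in the order $1,\dots,J$. Since $|T_j|\le J$, the example of Theorem \ref{square} with $K=J^2$ fits these data. Its sum has norm at least $\sqrt J$.

Now write the reversed rows as $\rho(a_i,\delta_i)$, and put $A_i=\sum_{k\ge i}a_k^2$. For even $q\le m$, Lemma \ref{taylor} with exponent $q$ and \N{q} give
$$ES_r^q\le C_m\sum_{k\le r}\Big(\delta_ka_k^q+\sum_{\substack{2\le l\le q-2\\ l\text{ even}}}a_k^l\,ES_{k-1}^{q-l}\Big).$$
Since $\sum_{k\ge i}a_k^l\le A_i^{l/2}$, induction on $q$ yields $ES_r^q\le C_m\sum_{i\le r}\delta_ia_i^2A_i^{q/2-1}$. The $a_i^2$ in block $j$ sum to at most $5\cdot4^j$. So $A_i\le7\cdot4^j$ for $i$ in that block, while $\delta_i=2^{-mj}$. For $q=m$, each block therefore contributes at most $C_m$.
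\end{proof}

\section{Martingales and monotone correlation}

SNC tests $X_i$ against odd powers of $S_{i-1}$. Consider the stronger requirement
\begin{equation}\label{mnc}
EX_i\,\phi(S_{i-1})\le0\qquad\text{for all $i$ and all bounded odd non-decreasing }\phi.
\end{equation}
It holds for martingale differences. It also holds when $EX_i=0$ and $E(X_i\mid S_{i-1})$ is non-increasing, which is the case in the random projection theorem of \cite{K}. Under (\ref{mnc}) the supremum does have a symmetric formula for all data.

\begin{theorem}\label{monotone}
Let $m$ be even, let the data be arbitrary, and put
$$\Gamma=\Big(\int_0^1\Lambda\big(\tilde b(u)\big)^m\,du\Big)^{1/m}.$$
Every sequence that fits the data and satisfies (\ref{mnc}) has $\|S_n\|_m\le C\,\Gamma$. Some martingale difference sequence fits the data and has $\|S_n\|_m\ge\Gamma/70$.
\end{theorem}

\begin{proof}
For the lower bound, draw $U$ uniformly from $(0,1)$. Then use the independent variables that Theorem \ref{one} provides for the array $b(U)$, with $\cE_{il}=\{U>\delta_{il}\}$.

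For the upper bound we first pass to a martingale. Multiply all the $X_i$ by one independent random sign, and add that sign to each $\cG_i$. Then (\ref{mnc}) holds for every bounded non-decreasing $\phi$, odd or not. Let $f$ be convex and Lipschitz, with right derivative $f'$. By convexity,
$$f(s+x)-xf'(s)\le f(s+x)+f(s-x)-f(s)\le\tfrac12\big(f(s+2x)+f(s-2x)\big).$$
Hence, with independent random signs $\eta_i$,
\begin{equation}\label{convex}
Ef(S_i)\le Ef(S_{i-1}+2\eta_iX_i).
\end{equation}

We construct $Z_0=0,Z_1,\dots,Z_n$ with $Ef(S_i)\le Ef(Z_i)$ for all such $f$. Suppose that $Z_{i-1}$ has this property. By Strassen's theorem \cite{St}, on an extension of the probability space there is a variable $S'$ with the law of $S_{i-1}$ such that $E(Z_{i-1}\mid S')=S'$. Recall $\theta_i$ from (\ref{theta}). Using fresh randomness, draw $(\theta_i',X_i')$ from the conditional law of $(\theta_i,X_i)$ given $S_{i-1}=S'$. Draw a fresh sign $\eta_i$, and put $D_i=2\eta_iX_i'$ and $Z_i=Z_{i-1}+D_i$. By Jensen's inequality and (\ref{convex}),
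$$Ef(Z_i)\ge Ef(S'+D_i)\ge Ef(S_i).$$
This completes the construction. Monotone approximation gives $ES_n^m\le EZ_n^m$.

Let $\cF_{i-1}$ be generated by everything drawn before $X_i'$, including $\theta_i'$. Given $\cF_{i-1}$, the variable $D_i$ is symmetric, and (\ref{theta}) gives $E(D_i^l\mid\cF_{i-1})\le2^l\,\tilde b_{il}(\theta_i')$.

Next we decouple. Let $D_1',\dots,D_n'$ be conditionally independent given the whole construction, with $D_i'$ having the conditional law of $D_i$ given $\cF_{i-1}$. Hitczenko's theorem \cite{H} states that $\|\sum D_i\|_m\le C\|\sum D_i'\|_m$, with $C$ absolute. Expanding the power, with $\tilde b_{i0}=1$,
\begin{equation}\label{expand}
ES_n^m\le(2C)^m\sum_{\substack{l_1+\dots+l_n=m\\ l_i\text{ even}}}\binom m{l_1,\dots,l_n}\,E\prod_i\tilde b_{il_i}(\theta_i').
\end{equation}

Each function $\tilde b_{il}(\cdot)$ is a non-negative combination of indicators of intervals $(0,a]$ with $a\le1$. The union bound gives $\Pr(\theta_i'\le a)\le\frac m2a$. Therefore
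$$E\prod_i\one_{\{\theta_i'\le a_i\}}\le\frac m2\min_ia_i=\frac m2\int_0^1\prod_i\one_{\{u\le a_i\}}\,du.$$
So the expectation in (\ref{expand}) is at most $\frac m2\int_0^1\prod_i\tilde b_{il_i}(u)\,du$.

Finally, the multinomial coefficient is at most $e^m\prod_{l_i>0}(m/l_i)^{l_i}$. For any array $v$ (with $v_{i0}=1$) and any $t>\Lambda(v)$, this gives
$$\sum\binom m{l_1,\dots,l_n}\prod_iv_{il_i}\le(et)^m\prod_i\Big(1+\sum_l\Big(\frac m{lt}\Big)^lv_{il}\Big)\le(e^2t)^m.$$
Apply this to $v=\tilde b(u)$ and integrate over $u$.
\end{proof}

\section{Questions}

For even $m$ and data in a prescribed order, the supremum of $\|S_n\|_m$ under SNC lies between $\Gamma/70$ and $8e\Lambda(w)$. Proposition \ref{needed}(b) shows that it can change by an unbounded factor when the rows are reversed. Does it have a usable description for all data? Such a description would have to measure how quickly the given steps can carry out the transfer of Lemma \ref{transfer}.

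Theorem \ref{square} gives the exact power of $n$, but its two bounds differ by a factor of order $m^{3/2}$. What is the right dependence on $m$? We have also made no attempt to optimize the absolute constants.

\section{Comparisons with other inequalities}\label{comparisons}

Under SNC, the strongest earlier results we know of are the two theorems of \cite{K}. Remark \ref{versus} and Corollary \ref{tails} show that (\ref{explicit}) contains both, up to absolute constants.

For independent symmetric variables, Lata\l a \cite{L} gives the exact order of $\|S_n\|_m$. Theorem \ref{one} says that, in the worst case over sequences with given norms (\ref{norms}), replacing independence by the single condition \N{m} costs only a constant. Shao \cite{Sh} compares negatively associated sums with independent ones in the convex order. The first step of Theorem \ref{monotone} is in the same spirit, with a weaker hypothesis and a martingale as the comparison object.

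For martingales, Pinelis \cite{P94} found the optimal growth of the constants in inequalities of the type (\ref{BR}). Hitczenko's theorem \cite{H} reduces moment bounds to the conditionally independent case. The martingale case of Theorem \ref{monotone} is a short consequence of \cite{H}, and the new part is the extension to (\ref{mnc}). These results take the norm of a sum of conditional moments, whereas Theorem \ref{one} takes a sum of norms. Theorem \ref{square} shows that the former cannot be had under SNC.

Closer to our proof of Theorem \ref{one} are the recursive arguments of Rio \cite{R}, Merlev\`ede and Peligrad \cite{MP}, and Pinelis \cite{P15}. Rio's inequality $\|S_n\|_m^2\le(m-1)\sum_i\|X_i\|_m^2$ for martingales has the Gaussian growth in $m$, but it uses the $m$th moment of each step in place of the variance. The Rosenthal-type bounds of \cite{MP} concern stationary sequences and have constants depending on $m$. Those of \cite{P15} concern martingales whose conditional variances have deterministic bounds. The table summarizes the main points.

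\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Result & Dependence allowed & Optimal up to an absolute constant\\
\hline
Lata\l a \cite{L} & independent & for all symmetric laws\\
Kannan \cite{K} & SNC & no\\
Theorem \ref{one} & \N{m} & for all bounds (\ref{norms})\\
Theorem \ref{main} & \N{m} & for all data, among stable bounds\\
Theorem \ref{main} & SNC & for all data, among stable symmetric bounds\\
Theorem \ref{monotone} & condition (\ref{mnc}) & for all data\\
\hline
\end{tabular}
\end{center}

\end{document}
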